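\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\BC}{{\mathbb C}}\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fF}{{\mathfrak F}}\newcommand{\fG}{{\mathfrak G}}
\newcommand{\hA}{\widehat{A}}\newcommand{\hB}{\widehat{B}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\im}{\textup{Im\,}}\newcommand{\kr}{\textup{Ker\,}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newcommand{\ands}{\quad\mbox{and}\quad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
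\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Equivalence after extension and Schur coupling]{Equivalence after
extension and Schur coupling coincide on $\ell^p$, $L^p$ and related Banach
spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 47A62; Secondary 47A53, 47L20, 46B25}

\keywords{Equivalence after extension; Schur coupling; inessential operators;
primary factorization property; classical Banach spaces}

\begin{abstract}
Equivalence after extension (EAE) and Schur coupling (SC) are known to agree
for Hilbert space operators and for inessential operators, and to differ for
certain Fredholm operators. We prove that they agree as soon as one of the two
operators is an inessential operator plus an operator that factors through a
suitable complemented subspace of the other space. As a result they agree for
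\emph{all} operators on $c_0$, $\ell^p$, $L^p$ ($1\le p\le\infty$), $C[0,1]$, or
any finite direct sum of these spaces. If only one of the operators acts on such
a space, we determine exactly what SC requires in addition to EAE. We also show
that EAE implies equivalence after one-sided extension if just one of the
operators is inessential. Finally, we construct two operators on one and the same
Banach space that are EAE but not SC.
\end{abstract}

\maketitle

\section{Introduction}

Two Banach space operators, $U\in\cB(\cX)$ and $V\in\cB(\cY)$, are given in what
follows. All spaces are complex, all operators are bounded and linear, and
$\cB(\cV,\cW)$ denotes the space of operators from $\cV$ to $\cW$, with
$\cB(\cV)=\cB(\cV,\cV)$. We write $T\sim T'$ if $T$ and $T'$ are equivalent,
meaning that $T=ET'F$ with $E$ and $F$ invertible.

One calls $U$ and $V$ {\em equivalent after extension (EAE)} if
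\[
U\oplus I_{\cX_0}\sim V\oplus I_{\cY_0}
\]
for some Banach spaces $\cX_0$ and $\cY_0$, and {\em equivalent after one-sided
extension (EAOE)} if one of these two spaces can be taken to be $\{0\}$. They are
{\em Schur coupled (SC)} if
\begin{equation}\label{SC}
U=M_{11}-M_{12}M_{22}^{-1}M_{21}\ands V=M_{22}-M_{21}M_{11}^{-1}M_{12}
\end{equation}
for some $M=[M_{ij}]\in\cB(\cX\oplus\cY)$ with invertible diagonal entries. They
are {\em matricially coupled (MC)} if there is an invertible
$W\in\cB(\cX\oplus\cY)$ of the form
\begin{equation}\label{MC}
W=\mat{U&B\\C&D},\qquad W^{-1}=\mat{\hA&\hB\\ \hC&V}.
\end{equation}
Such a $W$ will be called a {\em coupling} of $U$ and $V$. All four relations are
symmetric in $U$ and $V$.

These notions go back to the work of Bart, Gohberg and Kaashoek on integral
equations \cite{BGK84}. By \cite{BGK84,BT92a,BT92b,BGKR05} one always has
\begin{equation}\label{known}
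\mbox{EAOE}\ \Longrightarrow\ \mbox{SC}\ \Longrightarrow\ \mbox{EAE}\
\Longleftrightarrow\ \mbox{MC},
\end{equation}
and Bart and Tsekanovskii \cite{BT94} asked whether EAE implies SC. Ter Horst and
Ran \cite{tHR13} proved this for norm limits of invertible operators and for
separable Hilbert spaces, and Timotin \cite{T14} for all Hilbert spaces. Recall
that $T\in\cB(\cV,\cW)$ is {\em inessential} if $I-ST$ is Fredholm for every
$S\in\cB(\cW,\cV)$. Our starting point is the theorem of ter Horst,
Messerschmidt, Ran, Roelands and Wortel \cite[Theorem 1.1]{tHMRRW18}: if $U$ and
$V$ are both inessential, then EAE, EAOE and SC are equivalent, and finite
dimensional extensions suffice.

The general question was subsequently answered in the negative in \cite{tHMRR19}.
If $\cX$ and $\cY$ are {\em essentially incomparable}, that is, all operators
between them are inessential, then $U$ and $V$ are SC precisely when they are EAE
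and Fredholm of index zero. Hence the forward shifts on $\ell^p$ and $\ell^q$,
$p\neq q$, are EAE but not SC. Later work treats relatively regular operators
\cite{tHMR20} and Fredholm operators \cite{tHL24}. In particular, EAE and SC
agree for Fredholm operators on isomorphic spaces
\cite[Proposition 6.1(iv)]{tHMR20}. These results concern operators with closed
range, and they do not settle the question for $\cX=\cY=L^p$ with $p\ne2$.

To state our results we need some terminology. An operator {\em factors through
the space} $\cZ$ if it equals $PQ$, where $Q$ maps into $\cZ$ and $P$ is defined
on $\cZ$. The identity $I_\cZ$ {\em factors through the operator} $T$ if
$I_\cZ=LTJ$ for some operators $L$ and $J$. A space $\cZ$ is {\em square} if
$\cZ\simeq\cZ\oplus\cZ$. It has the {\em primary factorization property} if, for
each $T\in\cB(\cZ)$, the identity $I_\cZ$ factors through $T$ or through $I-T$.
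We say that $\cZ$ has the {\em dense factorization property} if the operators
through which $I_\cZ$ factors are norm dense in $\cB(\cZ)$. Finally, put
\[
\fG_\cZ(\cY)=\{G-PQ\colon G\in\cB(\cY)\mbox{ invertible},\ P\in\cB(\cZ,\cY),\
Q\in\cB(\cY,\cZ)\}.
\]
Our main result reads as follows. It makes no assumption on $U$.

\begin{theorem}\label{T:main}
Let $U\in\cB(\cX)$ and $V\in\cB(\cY)$. Let $\cZ$, possibly $\{0\}$, be isomorphic
to a complemented subspace of $\cX$, and assume one of the following:
\begin{itemize}
\item[(a)] $\cZ$ is a finite direct sum of square spaces with the primary
factorization property;
\item[(b)] $\cZ$ is square, has the dense factorization property, and is also
isomorphic to a complemented subspace of $\cY$.
\end{itemize}
If $V$ is in the norm closure of $\fG_\cZ(\cY)$, in particular if $V$ is the sum
of an inessential operator and an operator that factors through $\cZ$, then
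\[
\mbox{$U$ and $V$ are EAE}\quad\Longleftrightarrow\quad
\mbox{$U$ and $V$ are SC}.
\]
If $V$ is inessential, then both statements are equivalent to $U$ and $V$ being
EAOE, and the one-sided extension is finite dimensional if and only if $U$ is
inessential as well.
\end{theorem}

The choices $\cZ=\cY$ and $\cZ=\cX$ give statements about arbitrary operators.

\begin{corollary}\label{C:main}
Let $U\in\cB(\cX)$ and $V\in\cB(\cY)$.
\begin{itemize}
\item[(i)] Let $\cY$ be a direct sum as in \textup{(a)}, or a square space with
the dense factorization property. If $\cY$ is isomorphic to a complemented
subspace of $\cX$, for instance if $\cX=\cY$, then $U$ and $V$ are SC if and only
if they are EAE.
\item[(ii)] Let $\cX$ be a direct sum as in \textup{(a)} and let $\cY$ be
arbitrary. Then $U$ and $V$ are SC if and only if they are EAE and
$V\in\fG_\cX(\cY)$.
\end{itemize}
\end{corollary}

Many familiar spaces satisfy these hypotheses. Write $L^p=L^p[0,1]$. The spaces
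\begin{equation}\label{classical}
c_0,\qquad \ell^p\ (1\le p\le\infty),\qquad L^p\ (1\le p\le\infty),\qquad C[0,1]
\end{equation}
are square, and on each of them the operators through which the identity does not
factor form a proper ideal. Hence they have the primary factorization property.
We refer to \cite[p.~4832]{KL12} for the sources of these results, and to
\cite{AK26} for many more examples. Every infinite dimensional Hilbert space
qualifies too. Indeed, one of the spectral subspaces of $|T|$ for $[0,\frac12]$
and $(\frac12,\infty)$ has full dimension, and $I-T$, respectively $T$, is bounded
below on it. The dense factorization property holds whenever $\cZ$ has an
unconditional basis such that $I_\cZ$ factors through all operators whose
diagonal is bounded away from zero, because a small diagonal perturbation brings
any operator into that class. See \cite{LLM18} for bases of this kind.

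For $\cZ=\{0\}$, Theorem \ref{T:main} contains the theorem of \cite{tHMRRW18} and
removes its hypothesis on one of the two operators. In this case only the
statement about EAOE is new, since the implication EAE $\Rightarrow$ SC is then
the approximation result of \cite{tHR13}. The theorem also contains the
equivalence of EAE and SC on Hilbert spaces. The proofs in \cite{T14,tHMRRW18} go
through EAOE. That route is closed on $L^p$, where EAE does not imply EAOE; see
Remark \ref{R:EAOE}.

For the spaces \eqref{classical} we obtain a complete answer to the question of
Bart and Tsekanovskii: the counterexamples of \cite{tHMRR19} are the only ones.

\begin{theorem}\label{T:classical}
Assume that $\cX$ and $\cY$ both belong to the list \eqref{classical}, or that one
of them is $c_0$ or $\ell^p$, $1\le p\le\infty$, and the other is arbitrary. If
$\cX$ and $\cY$ are not essentially incomparable, then $U\in\cB(\cX)$ and
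$V\in\cB(\cY)$ are EAE if and only if they are SC.
\end{theorem}

As far as we know, all earlier examples in which EAE and SC differ involve two
non-isomorphic spaces. One might therefore hope that no hypothesis on the space is
needed when $\cX=\cY$. This is not so. Recall that an operator is
{\em improjective} if the identity of no infinite dimensional Banach space factors
through it. Inessential operators are improjective, so the next result also shows
that the theorem of \cite{tHMRRW18} does not extend to this larger class.

\begin{theorem}\label{T:counter}
There exist a separable Banach space $\cX$ and improjective operators
$U,V\in\cB(\cX)$ that are EAE but not SC.
\end{theorem}

We do not know whether EAE and SC agree on every square Banach space.

The core of the paper is Section \ref{S:cancel}, where we show that $I_\cZ$ can be
cancelled from a Schur coupling of $U\oplus I_\cZ$ and $V$. Theorem \ref{T:main}
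and Corollary \ref{C:main} are derived in Section \ref{S:main}. Theorems
\ref{T:classical} and \ref{T:counter} are proved in Sections \ref{S:classical} and
\ref{S:counter}.

Three facts will be used without further mention. First, SC is preserved when $U$
or $V$ is replaced by an equivalent operator: to pass from $U$ to $EUF$, replace
$M$ by $(E\oplus I)M(F\oplus I)$. Second, if $\cZ$ is square, then the sum of two
operators that factor through $\cZ$ again factors through $\cZ$. Third, the
inessential operators form an operator ideal containing the strictly singular
operators, and each nonzero spectral point of an inessential operator is isolated,
with a Riesz projection of finite rank; see \cite[Chapters 3 and 7]{A04}.

\section{The case that $U\oplus I_\cZ$ and $V$ are Schur coupled}\label{S:cancel}

Writing out $WW^{-1}=I=W^{-1}W$ for a coupling \eqref{MC} gives
\begin{equation}\label{ids}
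\begin{aligned}
&\textup{(i)}\ U\hA+B\hC=I, &&\textup{(ii)}\ U\hB=-BV,
&&\textup{(iii)}\ C\hB+DV=I,\\
&\textup{(iv)}\ \hA U+\hB C=I, &&\textup{(v)}\ \hB D=-\hA B,
&&\textup{(vi)}\ VC=-\hC U,\\
&\textup{(vii)}\ \hC B+VD=I.
\end{aligned}
\end{equation}
For $R\in\cB(\cX,\cY)$ and $S\in\cB(\cY,\cX)$ the operators
\begin{equation}\label{moves}
\mat{I&0\\R&I}W\ands W\mat{I&S\\0&I}
\end{equation}
are again couplings of $U$ and $V$; compare \cite[Lemma 4.3]{tHR13}. In the first,
$D$ is replaced by $D+RB$. In the second, $B$, $\hB$ and $D$ are replaced by
$B+US$, $\hB-SV$ and $D+CS$.

For $\cZ=\{0\}$ the following lemma is the description of SC by strong matricial
coupling, due to Bart and Tsekanovskii \cite{BT92b,BT94}.

\begin{lemma}\label{L:SC}
Let $\cZ$ be any Banach space. Then $U\oplus I_\cZ$ and $V$ are SC if and only if
$U$ and $V$ have a coupling \eqref{MC} with $D\in\fG_\cZ(\cY)$. In particular, $U$
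and $V$ are SC if and only if they have a coupling with $D$ invertible.
\end{lemma}

\begin{proof}[\bf Proof]
We begin with $\cZ=\{0\}$. For $M=[M_{ij}]$ with $M_{22}$ invertible, set
\[
M^\flat=\mat{M_{11}-M_{12}M_{22}^{-1}M_{21}&M_{12}M_{22}^{-1}\\
-M_{22}^{-1}M_{21}&M_{22}^{-1}}
=\mat{I&-M_{12}\\0&M_{22}}^{-1}\mat{M_{11}&0\\-M_{21}&I}.
\]
Then $(M^\flat)^\flat=M$. The factorization shows that $M^\flat$ is invertible if
and only if $M_{11}$ is, and that in this case the $(2,2)$-entry of
$(M^\flat)^{-1}$ is $M_{22}-M_{21}M_{11}^{-1}M_{12}$. So $M\mapsto M^\flat$ is a
bijection from the operators $M$ as in \eqref{SC} onto the couplings of $U$ and
$V$ with $D$ invertible.

For general $\cZ$, consider operators on $\cX\oplus\cY\oplus\cZ$ and
$\cX\oplus\cY$ of the form
\[
\widetilde W=\mat{U&B&0\\C&G&P\\0&Q&I_\cZ}\ands W=\mat{U&B\\C&G-PQ}.
\]
By the first part, $U\oplus I_\cZ$ and $V$ are SC if and only if there is such a
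$\widetilde W$ for which $G$ and $\widetilde W$ are invertible and the
$(2,2)$-entry of $\widetilde W^{-1}$ is $V$. Now $W$ is the Schur complement of
$I_\cZ$ in $\widetilde W$. Thus $W$ is invertible if and only if $\widetilde W$
is, and then $W^{-1}$ is the compression of $\widetilde W^{-1}$ to
$\cX\oplus\cY$. The lemma follows.
\end{proof}

The aim of this section is the following cancellation result.

\begin{proposition}\label{P:cancel}
Let $\cZ$ be isomorphic to a complemented subspace of $\cX$ and satisfy
\textup{(a)} or \textup{(b)} of Theorem \ref{T:main}. If $U\oplus I_\cZ$ and $V$
are SC, then $U$ and $V$ are SC.
\end{proposition}

The extra copy of $\cZ$ will be absorbed either by $U$ or by the off-diagonal
entries of a coupling. The first possibility is a form of Pe{\l}czy\'nski's
decomposition argument.

\begin{lemma}\label{L:absorb}
If $\cZ$ is square and $I_\cZ$ factors through $U$, then $U\sim U\oplus I_\cZ$.
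\end{lemma}

\begin{proof}[\bf Proof]
Let $LUJ=I_\cZ$. Then $\cX=\kr(LU)\oplus\im J=\kr L\oplus\im(UJ)$. The operator
$U$ restricts to an operator $U_0\colon\kr(LU)\to\kr L$ and maps
$\im J\simeq\cZ$ isomorphically onto $\im(UJ)$. Hence
$U\sim U_0\oplus I_\cZ\sim U_0\oplus I_\cZ\oplus I_\cZ\sim U\oplus I_\cZ$.
\end{proof}

The second possibility is the key step. In geometric terms it produces a common
complement of $\{0\}\oplus\cY$ and its image under $W$. For Hilbert spaces, the
existence of common complements was characterized by Lauzon and Treil
\cite{LT04}.

\begin{lemma}\label{L:key}
Let $\cZ$ be square and let $W$ be a coupling \eqref{MC} with
$D\in\fG_\cZ(\cY)$. Assume that $I_\cZ$ factors through $B$ and through $\hB$.
Then $D+RB$ is invertible for some $R\in\cB(\cX,\cY)$, and $U$ and $V$ are SC.
\end{lemma}

\begin{proof}[\bf Proof]
Choose $J_1,J_2\in\cB(\cZ,\cY)$ and $L_1,L_2\in\cB(\cX,\cZ)$ with
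$L_1BJ_1=I_\cZ=L_2\hB J_2$. Then
\[
P_1=I-J_1L_1B\ands P_2=I-J_2L_2\hB
\]
are projections on $\cY$. With $\cY_k=\im P_k$ we have $\cY=\cY_k\oplus\im J_k$
and $\im J_k\simeq\cZ$ for $k=1,2$. Put
$D_0=P_2D|_{\cY_1}\in\cB(\cY_1,\cY_2)$. Identity (v) in \eqref{ids} gives
\begin{equation}\label{D0}
Dy=D_0y-J_2L_2\hA By\qquad(y\in\cY_1).
\end{equation}

We first complete $D_0$ to an invertible operator. Write $D=G-PQ$ as in the
definition of $\fG_\cZ(\cY)$. The operator $\sbm{D&-P\\Q&I}$ on $\cY\oplus\cZ$ is
invertible, because the Schur complement of its entry $I$ is $G$. Decompose its
domain as $\cY_1\oplus(\im J_1\oplus\cZ)$ and its codomain as
$\cY_2\oplus(\im J_2\oplus\cZ)$. Both spaces in parentheses are isomorphic to
$\cZ$, since $\cZ$ is square. We obtain an invertible operator
\[
N=\mat{D_0&N_{12}\\N_{21}&N_{22}}\colon\mat{\cY_1\\ \cZ}\to\mat{\cY_2\\ \cZ}.
\]

Next we make the $(2,1)$-entry a left multiple of $B|_{\cY_1}$. By identity (vii)
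and \eqref{D0},
\[
y=P_1(\hC B+VD)y=P_1VD_0y+P_1(\hC-VJ_2L_2\hA)By\qquad(y\in\cY_1).
\]
Applying $N_{21}$ shows that $N_{21}=KD_0+R_0B|_{\cY_1}$, where
\[
K=N_{21}P_1V|_{\cY_2}\in\cB(\cY_2,\cZ),\qquad
R_0=N_{21}P_1(\hC-VJ_2L_2\hA)\in\cB(\cX,\cZ).
\]
Thus the first column of the invertible operator $\sbm{I&0\\-K&I}N$ has entries
$D_0$ and $R_0B|_{\cY_1}$. Identify $\cY_k\oplus\cZ$ with $\cY$ through
$(y,z)\mapsto y+J_kz$. This operator then becomes an invertible $H\in\cB(\cY)$,
and by \eqref{D0},
\[
Hy=D_0y+J_2R_0By=(D+R_1B)y\qquad(y\in\cY_1),
\]
with $R_1=J_2(R_0+L_2\hA)$.

Finally, $\Delta=H-D-R_1B$ vanishes on $\cY_1$, so
$\Delta=\Delta(I-P_1)=\Delta J_1L_1B$. Therefore $H=D+RB$ with
$R=R_1+\Delta J_1L_1$. Lemma \ref{L:SC}, applied to the first coupling in
\eqref{moves}, shows that $U$ and $V$ are SC.
\end{proof}

Under assumption (b), the factorizations needed in Lemma \ref{L:key} can be
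arranged by changing the coupling.

\begin{lemma}\label{L:dense}
Let $\cZ$ be a square space with the dense factorization property that is
isomorphic to complemented subspaces of both $\cX$ and $\cY$. For each coupling
\eqref{MC} there is an $S\in\cB(\cY,\cX)$, factoring through $\cZ$, such that
$I_\cZ$ factors through both $B+US$ and $\hB-SV$.
\end{lemma}

\begin{proof}[\bf Proof]
In this proof, call an operator {\em large} if $I_\cZ$ factors through it. Being
large is an open condition, because the invertible operators on $\cZ$ form an open
set. The large operators are also dense in $\cB(\cX,\cY)$. Indeed, any operator
has a corner acting from the given copy of $\cZ$ in $\cX$ to that in $\cY$, and an
arbitrarily small perturbation makes this corner large.

Let $\fF$ be the linear space of operators in $\cB(\cY,\cX)$ that factor through
$\cZ$, equipped with the operator norm. The sets
\[
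\Omega_1=\{S\in\fF\colon B+US\mbox{ is large}\},\qquad
\Omega_2=\{S\in\fF\colon \hB-SV\mbox{ is large}\}
\]
are open in $\fF$. It suffices to prove that $\Omega_2$ is nonempty and that
$\Omega_1$ is dense.

By identity (iii) there is a large $C_1$ so close to $C$ that $C_1\hB+DV$ is
invertible. Let $L_2C_1J_2=I_\cZ$ and put $S_2=-J_2L_2D$. Then
\[
L_2C_1(\hB-S_2V)=L_2(C_1\hB+DV)
\]
is right invertible, as $L_2$ is. Hence $S_2\in\Omega_2$. Similarly, by identity
(i) there is a large $\hC_1$ for which $U\hA+B\hC_1$ is invertible. Let
$L_1\hC_1J_1=I_\cZ$ and put $S_1=\hA J_1L_1$. Then
\[
(B+US_1)\hC_1J_1=(U\hA+B\hC_1)J_1
\]
is left invertible, so $S_1\in\Omega_1$.

Fix $L$ and $J$ with $L(B+US_1)J=I_\cZ$, and let $J^+$ be a left inverse of $J$.
Given $S\in\fF$, put $T=(S-S_1)J$. There are $E\in\cB(\cZ)$ of arbitrarily small
norm such that $I+LUT+E$ is large. For such an $E$ with $\|E\|<1$, define
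\[
S'=S+T\big((I+E)^{-1}-I\big)J^+\in\fF.
\]
Then $(S'-S_1)J=T(I+E)^{-1}$, whence $L(B+US')J(I+E)=I+E+LUT$. Thus
$S'\in\Omega_1$, and $S'\to S$ as $E\to0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P:cancel}]
By Lemma \ref{L:SC} there is a coupling \eqref{MC} with $D\in\fG_\cZ(\cY)$.

Assume (b), and take $S$ from Lemma \ref{L:dense}. Since $S$ factors through
$\cZ$, we have $D+CS\in\fG_\cZ(\cY)$. So Lemma \ref{L:key} applies to the second
coupling in \eqref{moves}.

Next let $\cZ$ be a single square space with the primary factorization property.
If $I_\cZ$ factors through $U$, then $U\sim U\oplus I_\cZ$ by Lemma
\ref{L:absorb}, and we are done. Otherwise, choose $J\in\cB(\cZ,\cX)$ and
$L\in\cB(\cX,\cZ)$ with $LJ=I_\cZ$. Identities (i) and (iv) give
\[
LU\hA J+LB\hC J=I_\cZ=L\hA UJ+L\hB CJ.
\]
In both sums $I_\cZ$ does not factor through the first term, so it factors through
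the second. Hence it factors through $B$ and through $\hB$, and Lemma \ref{L:key}
applies.

In the general case of (a), write $\cZ=\cZ_1\oplus\dots\oplus\cZ_n$. Each $\cZ_k$
is isomorphic to a complemented subspace of $\cX$. For $k=n,n-1,\dots,1$ in turn,
we cancel $I_{\cZ_k}$ by applying the previous paragraph to
$U\oplus I_{\cZ_1\oplus\dots\oplus\cZ_{k-1}}$ and $V$.
\end{proof}

\section{Proof of the main result}\label{S:main}

We first deal with one-sided extensions. Consequences of EAE when only one of the
operators is compact were studied in \cite{tHMR15}, and the conclusion of the next
lemma was obtained in \cite{tHMRRW18} when both operators are inessential.

\begin{lemma}\label{L:oneside}
If $U$ and $V$ are EAE and one of them is inessential, then they are EAOE.
\end{lemma}

\begin{proof}[\bf Proof]
By symmetry we may assume that $U$ is inessential. Take a coupling \eqref{MC}. The
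operators $T_1=\hA U$ and $T_2=U\hA$ are inessential. Let $P_k$ be the Riesz
projection of $T_k$ at the point $1$, which is zero if $I-T_k$ is invertible. Put
$\cX_k=\kr P_k$ and $\cF_k=\im P_k$. Then $\cF_k$ is finite dimensional, $T_k$ is
invertible on $\cF_k$, and $\Lambda_k=(I-T_k)|_{\cX_k}$ is invertible on $\cX_k$.

From $UT_1=T_2U$ and $\hA T_2=T_1\hA$ we get $UP_1=P_2U$ and $\hA P_2=P_1\hA$.
Hence $U=U_0\oplus U_1$ with $U_0\in\cB(\cX_1,\cX_2)$ and
$U_1\in\cB(\cF_1,\cF_2)$, and $U_0\Lambda_1=\Lambda_2U_0$. The operator $U_1$ is
invertible, since both of its products with $\hA|_{\cF_2}$ are. The operator
$H=U_1^{-1}P_2\in\cB(\cX)$ satisfies $HU=P_1$ and $UH=P_2$.

Define $J_k\in\cB(\cX_k,\cY)$ and $L_k\in\cB(\cY,\cX_k)$ by
\begin{align*}
J_1&=C|_{\cX_1}, & L_1&=\Lambda_1^{-1}(I-P_1)\hB,\\
J_2&=-\hC|_{\cX_2}, & L_2&=-\Lambda_2^{-1}(I-P_2)B.
\end{align*}
Identities (iv) and (i) in \eqref{ids} give $L_kJ_k=I_{\cX_k}$, so that
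$\cY=\im J_k\oplus\kr L_k$. Identities (vi) and (ii) give $VJ_1=J_2U_0$ and
$L_2V=U_0L_1$. Thus $V$ is block diagonal with respect to these two
decompositions, and $V\sim U_0\oplus V_1$, where $V_1\colon\kr L_1\to\kr L_2$ is
the restriction of $V$. Furthermore, by (ii), (iii), (vi) and (vii),
\[
(D-CHB)V=I-C(I-P_1)\hB\ands V(D-CHB)=I-\hC(I-P_2)B.
\]
The first of these operators is the identity on $\kr L_1$, so $V_1$ is injective.
The second is the identity on $\kr L_2$, so $\kr L_2\subset\im V$. As $V$ is block
diagonal, $V_1$ is surjective. We conclude that
\[
U\sim U_0\oplus I_{\cF_1}\ands V\sim U_0\oplus I_{\kr L_1}.
\]
Since $\cF_1$ is finite dimensional, there is a Banach space $\cN$ with
$\kr L_1\simeq\cF_1\oplus\cN$ or $\cF_1\simeq\kr L_1\oplus\cN$. Accordingly,
$V\sim U\oplus I_\cN$ or $U\sim V\oplus I_\cN$.
\end{proof}

The proof of the theorem combines Proposition \ref{P:cancel} with the perturbation
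idea of \cite{tHR13}, now applied modulo the operators that factor through $\cZ$.

\begin{proof}[\bf Proof of Theorem \ref{T:main}]
In view of \eqref{known}, assume that $U$ and $V$ are EAE and take a coupling
\eqref{MC}. By identity (vii) we can choose $G-PQ\in\fG_\cZ(\cY)$ so close to $V$
that $H=\hC B+(G-PQ)D$ is invertible. With $R=G^{-1}\hC$ we find
\[
D+RB=G^{-1}H+G^{-1}PQD\in\fG_\cZ(\cY).
\]
Lemma \ref{L:SC}, applied to the first coupling in \eqref{moves}, shows that
$U\oplus I_\cZ$ and $V$ are SC. By Proposition \ref{P:cancel}, so are $U$ and $V$.

Suppose that $V=K+T$, where $K$ is inessential and $T$ factors through $\cZ$. The
spectrum of $K$ is countable, so $K-\lambda_nI$ is invertible for some sequence
$\lambda_n\to0$. Then $V-\lambda_nI\in\fG_\cZ(\cY)$, and $V$ does lie in the
closure of $\fG_\cZ(\cY)$.

Finally, let $V$ be inessential. The equivalence with EAOE follows from Lemma
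\ref{L:oneside} and \eqref{known}. Let $V\sim U\oplus I_\cN$ or
$U\sim V\oplus I_\cN$. If $\cN$ is finite dimensional, then $U$ is inessential by
the ideal property. Conversely, if $U$ is inessential, then so is $I_\cN$, and
hence $\cN$ is finite dimensional.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C:main}]
For (i), take $\cZ=\cY$ and note that $V$ factors through $\cY$. In (ii), the
condition $V\in\fG_\cX(\cY)$ is necessary by the second formula in \eqref{SC}.
Together with EAE it is sufficient, by Theorem \ref{T:main} with $\cZ=\cX$.
\end{proof}

\section{An application to the classical Banach spaces}\label{S:classical}

Most cases of Theorem \ref{T:classical} follow quickly from Corollary
\ref{C:main}(i). The exception is a pair of reflexive spaces $L^p$ and $L^q$. Both
contain a complemented copy of $\ell^2$, while in general neither is isomorphic to
a complemented subspace of the other. We treat this pair with two standard devices
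from $K$-theory, Whitehead's lemma and the Eilenberg swindle.

\begin{proposition}\label{P:LpLq}
Let $\cX=L^p$ and $\cY=L^q$ with $1<p,q<\infty$. If $U$ and $V$ are EAE, then they
are SC.
\end{proposition}

\begin{proof}[\bf Proof]
Put $\cX^\sharp=L^p(\ell^2)$ and $\cY^\sharp=L^q(\ell^2)$, viewed as spaces of
sequences of functions. The spaces $\cX$ and $\cX^\sharp$ are square, and each is
isomorphic to a complemented subspace of the other, because $\ell^2$ embeds
complementably in $L^p$ and $L^p(L^p)\simeq L^p$. Hence $\cX^\sharp\simeq\cX$, and
likewise $\cY^\sharp\simeq\cY$. By the theorem of Marcinkiewicz and Zygmund
\cite{MZ39}, for $T\in\cB(L^r,L^s)$ with $1<r,s<\infty$ the formula
$T^\sharp(f_n)_n=(Tf_n)_n$ defines a bounded operator from $L^r(\ell^2)$ to
$L^s(\ell^2)$. Clearly $T\mapsto T^\sharp$ respects sums, products and identities.

Write $T\equiv T'$ if $T-T'$ factors through $\cX$. Since $\cX$ is square, this is
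an equivalence relation compatible with sums and products. Take a coupling
\eqref{MC}. Identities (iii) and (vii) in \eqref{ids}, together with
$\cX^\sharp\simeq\cX$, give $D^\sharp V^\sharp\equiv I\equiv V^\sharp D^\sharp$.
Therefore the invertible operator
\[
\Theta=\mat{I&V^\sharp\\0&I}\mat{I&0\\-D^\sharp&I}\mat{I&V^\sharp\\0&I}
\mat{0&-I\\I&0}
\]
on $\cW=\cY^\sharp\oplus\cY^\sharp$ satisfies
$\Theta\equiv V^\sharp\oplus D^\sharp$. Define an isomorphism
$\Sigma\colon\cY\oplus\cW\to\cW$ by
\[
\Sigma\big(f,(f_1,f_2,\dots),g\big)=\big((f,f_1,f_2,\dots),g\big).
\]
Then
$\Sigma^{-1}\Theta\Sigma\equiv V\oplus V^\sharp\oplus D^\sharp\equiv
V\oplus\Theta$, and so
\[
V\oplus I_\cW\equiv\Sigma^{-1}\Theta\Sigma\,(I_\cY\oplus\Theta^{-1}).
\]
The right hand side is invertible. Thus
$V\oplus I_\cW\in\fG_\cX(\cY\oplus\cW)$. Since $U$ and $V\oplus I_\cW$ are EAE,
they are SC by Corollary \ref{C:main}(ii). As $\cW\simeq\cY$ is square and has the
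primary factorization property, Proposition \ref{P:cancel}, with the roles of $U$
and $V$ interchanged, shows that $U$ and $V$ are SC.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:classical}]
Suppose first that one of the spaces, say $\cY$, is $c_0$ or $\ell^p$ with
$1\le p\le\infty$. This covers $L^\infty\simeq\ell^\infty$ as well. On such a
space the identity factors through every operator that is not strictly singular.
For $c_0$ and $p<\infty$ this holds because each closed infinite dimensional
subspace contains a complemented copy of the whole space
\cite[Proposition 2.a.2]{LT77}. On $\ell^\infty$, such an operator is bounded
below on a copy of $\ell^\infty$ \cite{R70}, and the image of this copy is
complemented by injectivity. As $\cX$ and $\cY$ are not essentially incomparable,
there are $T\in\cB(\cY,\cX)$ and $S\in\cB(\cX,\cY)$ such that $I-ST$ is not
Fredholm. Then $ST$ is not strictly singular, so $I_\cY$ factors through it. Hence
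$\cY$ is isomorphic to a complemented subspace of $\cX$, and Corollary
\ref{C:main}(i) applies.

It remains to consider two spaces among $C[0,1]$ and $L^p$, $1\le p<\infty$. If
they are equal, we use Corollary \ref{C:main}(i). If both are reflexive, we use
Proposition \ref{P:LpLq}. All other pairs are essentially incomparable. Indeed,
every operator into a reflexive space is weakly compact, and so is every operator
from $C[0,1]$ to $L^1$. Moreover, weakly compact operators defined on $L^1$ or
$C[0,1]$ are strictly singular, by the Dunford--Pettis property. See
\cite[Sections 5.4 and 5.5]{AK06} for these facts.
\end{proof}

\begin{remark}\label{R:EAOE}
If $\cX=\cY$ is $c_0$ or $\ell^p$, then EAE even implies EAOE. For strictly
singular $V$ this is Lemma \ref{L:oneside}. Otherwise $V\sim V\oplus I_\cX$ by
Lemma \ref{L:absorb}, and EAE gives $V\oplus I_\cX\sim U\oplus I_\cY$ by
\cite[Corollary 4.2]{tHR13}.

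This fails on $L^p$ for $1<p<\infty$, $p\ne2$. The operators $0\oplus I$ on
$L^p\oplus\ell^p\simeq L^p$ and $0\oplus I$ on $L^p\oplus\ell^2\simeq L^p$ are
EAE. They are not EAOE, since neither of their ranges, $\ell^p$ and $\ell^2$,
embeds in the other.
\end{remark}

\section{A counterexample on a single Banach space}\label{S:counter}

We use a theorem of Motakis \cite{M24}: for every compact metric space $K$ there
is a separable complex Banach space $\cV$ such that the quotient of $\cB(\cV)$ by
the compact operators is isomorphic, as a Banach algebra, to $C(K)$. We also use
the classical homotopy groups
\begin{equation}\label{pi4}
\pi_4(GL_2(\BC))\cong\pi_4(S^3)\cong\BZ/2\BZ\ands\pi_4(GL_4(\BC))=0.
\end{equation}
The first of these was used by Klaja and Ransford \cite{KR17} to answer a question
on exponential spectra. Horv\'ath and Kania \cite{HK26} carried that argument over
to Banach space operators by means of Motakis's spaces. We borrow this way of
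passing from matrix functions to operators.

\begin{proof}[\bf Proof of Theorem \ref{T:counter}]
Let $K_1$ be the closed Euclidean unit ball of $\mathbb R^5$, with boundary $S^4$.
Let $K_2$ be the closed unit ball of $\BC^{2\times2}$ in the operator norm, and
put $K=K_1\times K_2$. Take $\cV$ as above and set $\cX=\cV\oplus\cV$. There is a
continuous unital homomorphism $\rho$ from $\cB(\cX)$ onto
$C(K,\BC^{2\times2})$ whose kernel consists of the compact operators. Applied
entrywise, it maps $\cB(\cX\oplus\cX)$ onto $C(K,\BC^{4\times4})$.

By \eqref{pi4} there is a continuous map $g\colon S^4\to GL_2(\BC)$ that has no
continuous extension $K_1\to GL_2(\BC)$, whereas $z\mapsto\sbm{0&g(z)\\I&0}$ has a
continuous extension $w_0\colon K_1\to GL_4(\BC)$. Define
\[
w(z,m)=\mat{I&m\\0&I}w_0(z)\qquad(z\in K_1,\ m\in K_2).
\]
Since $K$ is convex and $GL_4(\BC)$ is connected, $w$ lies in the identity
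component of the invertible group of $C(K,\BC^{4\times4})$. So $w$ is a finite
product of exponentials, and lifting the exponents gives an invertible
$W\in\cB(\cX\oplus\cX)$ with $\rho(W)=w$. Let $U$ be the $(1,1)$-entry of $W$ and
$V$ the $(2,2)$-entry of $W^{-1}$. Then $U$ and $V$ are MC, hence EAE. For
$z\in S^4$ we have
\[
w(z,m)=\mat{m&g(z)\\I&0}\ands w(z,m)^{-1}=\mat{0&I\\g(z)^{-1}&-g(z)^{-1}m}.
\]
Thus $u=\rho(U)$ and $v=\rho(V)$ satisfy
\begin{equation}\label{uv}
u(z,m)=m\ands v(z,m)=-g(z)^{-1}m\qquad(z\in S^4,\ m\in K_2).
\end{equation}

Suppose that $U$ and $V$ are SC. Applying $\rho$ to \eqref{SC} gives
$a,b,c,d\in C(K,\BC^{2\times2})$, with $a$ and $d$ invertible, such that
$u=a-bd^{-1}c$ and $v=d-ca^{-1}b$. Put $s=a^{-1}b$ and $t=d^{-1}c$. Then
$a^{-1}u=I-st$ and $d^{-1}v=I-ts$, so that
\begin{equation}\label{intertwine}
us=asd^{-1}v.
\end{equation}
Fix $z\in S^4$ and let $a_0,d_0,s_0,t_0$ be the values of $a,d,s,t$ at $(z,0)$. As
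$u(z,0)=0$, we have $s_0t_0=I$. Evaluate \eqref{intertwine} at $(z,\varepsilon m)$
using \eqref{uv}, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. This
yields
\[
ms_0=-a_0s_0d_0^{-1}g(z)^{-1}m\qquad(m\in K_2).
\]
The choice $m=I$ gives $s_0=-a_0s_0d_0^{-1}g(z)^{-1}$. It follows that $ms_0=s_0m$
for all $m\in K_2$, so $s_0$ is a nonzero scalar matrix. Cancelling it, we obtain
\[
g(z)=-a(z,0)\,d(z,0)^{-1}\qquad(z\in S^4).
\]
The right hand side is continuous and invertible for all $z\in K_1$, which
contradicts the choice of $g$. Hence $U$ and $V$ are not SC.

Finally, suppose that $LUJ=I_\cN$ for some Banach space $\cN$. Then $P=JLU$ is a
projection on $\cX$ with range isomorphic to $\cN$. The idempotent-valued function
$\rho(P)=\rho(JL)u$ has constant rank on the connected space $K$, and it vanishes
on $S^4\times\{0\}$ by \eqref{uv}. So $\rho(P)=0$. Thus $P$ is compact and $\cN$
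is finite dimensional. This shows that $U$ is improjective, and the same argument
applies to $V$.
\end{proof}

\end{document}
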